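# Saturation and complete island coalescence in the large scale instability of two-dimensional magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sinusoidally sheared magnetic field in a long periodic slab, with resistivity $\eta$ and viscosity $\nu$, is studied for perturbations of arbitrary amplitude. For $\eta\nu\ge1/2$ every perturbation decays. For $1/8<\eta\nu<1/2$ the time-averaged mean square of the large scale transverse field is at most $\sqrt{\eta\nu/2}-\eta\nu$, for every slab length and Prandtl number. This bound is asymptotically sharp at threshold. In the marginally unstable regime, every finite-energy solution is proved to follow eventually the Cahn–Hilliard dynamics and to converge exponentially to a steady state. All steady states are classified, and the single magnetic island attracts an open and dense set of initial conditions.

## I. Introduction

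Sheared magnetic fields in a resistive fluid can reconnect and form chains of islands [1], which then tend to merge into larger structures. Boffetta, Celani and Prandi [2] found that at moderate Reynolds numbers this process is driven by a negative eddy-resistivity, which for the flux function $\cos x$ appears when $\eta\nu<1/2$. Near threshold they derived a Cahn–Hilliard equation by a formal multiple-scale expansion. It predicts coalescence into a single island, as seen in their simulations.

The hydrodynamic analogue is the Kolmogorov flow [3,4], for which Schneider [5] justified the Cahn–Hilliard approximation for small perturbations. In magnetohydrodynamics (MHD), long-wave instabilities of shear flows in a uniform field have been studied at the linear level [6], recently with rigorous methods [7]. The saturation of current sheets has been treated numerically [8] and by expansions in the island width [9]. These approaches do not determine the fate of a large perturbation. In particular, they do not exclude a subcritical transition, or attractors that the amplitude equation misses.

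In this paper we settle these questions in the slab geometry of the simulations of [2]. We obtain an explicit saturation bound, valid for all solutions at a finite distance from threshold. Near threshold this bound drives every solution into the range of the multiple-scale expansion. We then prove that the expansion describes both solutions and their differences, which is enough to determine the final states of the full MHD equations.

Section II introduces the equations. Section III derives the saturation bound and the global stability threshold (Result 1). Section IV develops the multiple-scale analysis with estimates uniform in the slab length. Section V establishes the Cahn–Hilliard dynamics for arbitrary data (Result 2), and Section VI classifies the final states (Result 3).

## II. MHD equations and basic state

With $[f,g]=f_xg_y-f_yg_x$, the flux function $\psi$ and the stream function $\varphi$ obey

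$$\psi_t+[\varphi,\psi]=\eta(\nabla^2\psi+\cos x),\qquad
\nabla^2\varphi_t+[\varphi,\nabla^2\varphi]=[\psi,\nabla^2\psi]+\nu\nabla^4\varphi. \tag{1}$$

Both have zero mean, period $2\pi$ in $x$, and period $L=2\pi/r$ in $y$, where $r\le1$ is the aspect ratio. No symmetry is imposed. The basic state is $\psi=\cos x$, $\varphi=0$.

We use the standard theory of (1) [10]. Finite-energy data, $(\psi,\varphi)\in H^1$, generate unique global solutions, which have bounded energy and are smooth for $t>0$. For $t>0$ the solution map is continuous from $H^1$ to $H^2$ and differentiable in $H^1$.

A bar denotes the average over $x$, and $\tilde f=f-\bar f$. We write

$$(f,g)=\int_0^L\overline{fg}\,dy,\qquad \|f\|^2=(f,f),$$

and $\langle f\rangle$ for the average over the slab. The inequality $\overline{\tilde f^2}\le\overline{f_x^2}$ will be used without comment. We also set

$$a=\psi-\cos x,\quad u=(a,\varphi),\quad z=(a_x,a_y,\varphi_x,\varphi_y),\quad \Psi=\bar\psi,\quad b=\Psi_y.$$

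Up to sign, $b$ is the large scale transverse field.

The perturbation energy satisfies

$$\tfrac12\tfrac{d}{dt}\|z\|^2=-\eta\|\nabla^2a\|^2-\nu\|\nabla^2\varphi\|^2+(\cos x,[\varphi,a]).$$

The last term is at most $\|u_x\|\|u_y\|$, and $\|u_x\|\le\|\nabla^2u\|$. Hence, with positive constants independent of $r$,

$$\tfrac{d}{dt}\|z\|^2\le-c\|z\|^2+C\|u_y\|^2. \tag{2}$$

## III. Saturation of the transverse field

Because the forcing is an eigenfunction of the Laplacian, it cancels from a difference of two quadratic balances. This device is familiar for energy and enstrophy [11]. We combine it with a non-quadratic functional that measures the local amplitude of the small scale flux. Polynomial Lyapunov functionals have been used for shear flows in [12].

### A. An inequality on the circle

Let $v(x)$ and $h(x)$ have zero mean, with $\overline{h^2}=1$. We claim that

$$\big(\overline{vh}\big)^2+\tfrac1{11}\big(\overline{vh^2}\big)^2\le\overline{v_x^2}. \tag{3}$$

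Write $v=p\,e_1+v_2$, where $e_1=\sqrt2\cos(x-x_0)$ and $v_2$ contains the harmonics $|n|\ge2$. Put $s^2=\overline{(\partial_xv_2)^2}$. Then

$$\overline{v_x^2}=p^2+s^2,\qquad \overline{v_2^2}\le s^2/4,\qquad \max|v_2|\le(\pi^2/3-2)^{1/2}s\le1.2\,s.$$

Choosing the sign of $e_1$, write $h=e_1\cos\gamma+f\sin\gamma$, with $0\le\gamma\le\pi/2$ and $f$ a unit function orthogonal to $1$ and $e_1$. We have $\overline{e_1^3}=0$, $|\overline{e_1^2f}|\le1/\sqrt2$ and $|\overline{e_1f^2}|\le\sqrt2$. Therefore

$$|\overline{e_1h^2}|\le\sqrt2\sin\gamma\,(\cos\gamma+\sin\gamma)\le2\sin\gamma.$$

Moreover $|\overline{vh}|\le|p|\cos\gamma+\frac s2\sin\gamma$. With $X=|p|\sin\gamma-\frac s2\cos\gamma$, it follows that

$$\overline{v_x^2}-(\overline{vh})^2\ge X^2+\tfrac34s^2,\qquad |\overline{vh^2}|\le2|X|+2.2\,s.$$

The Cauchy–Schwarz inequality gives (3), since $4+\frac43(2.2)^2<11$.

### B. The Lyapunov inequality

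Let $v=\varphi_x$, which has zero $x$-average, and define

$$R=\big(\overline{\tilde\psi^2}\big)^{1/2},\qquad \Pi=b\,\overline{v\tilde\psi},\qquad h=\tilde\psi/R\quad(\text{where }R>0).$$

Since $\overline{[\varphi,f]}=\partial_y\overline{vf}$, the first equation in (1) gives

$$\tfrac12\tfrac d{dt}\|\Psi\|^2=-\eta\|b\|^2+\int\Pi\,dy, \tag{4}$$

$$\tfrac12\partial_tR^2=-\Pi-\tfrac12\partial_y\overline{v\tilde\psi^2}+\eta\,\overline{\tilde\psi(\nabla^2\tilde\psi+\cos x)}. \tag{5}$$

Consider

$$Q=\tfrac12\big(\|\nabla\varphi\|^2+\|\nabla\psi\|^2-\|\tilde\psi\|^2\big)=\tfrac12\big(\|z\|^2-\|\tilde a\|^2\big)\ge0.$$

We subtract the integral of (5) from the total energy balance, and use

$$\|\nabla^2f\|^2-\|\nabla\tilde f\|^2\ge\|f_{xx}\|^2-\|f_x\|^2+\|\nabla f_y\|^2. \tag{6}$$

The forcing cancels, leaving

$$\dot Q\le\int\Pi\,dy-\nu\|v_x\|^2-\nu\|\nabla\varphi_y\|^2-\eta\|\nabla\psi_y\|^2. \tag{7}$$

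For $0<\kappa\le1/2$, put $R_0=2\kappa\sqrt{\eta\nu}$ and define

$$\mathcal L=\tfrac12\|(R-R_0)_+\|^2+\kappa Q+\tfrac{1-\kappa}2\|\Psi\|^2.$$

To differentiate the first term, multiply (5) by $g=(1-R_0/R)_+$ and integrate by parts. On $\{R>R_0\}$ we have

$$g_y=\frac{R_0R_y}{R^2},\qquad \overline{\tilde\psi\tilde\psi_{yy}}\le(RR_y)_y-R_y^2,\qquad \overline{\tilde\psi(\tilde\psi_{xx}+\cos x)}\le\frac R{\sqrt2}-R^2.$$

Thus

$$\tfrac12\tfrac d{dt}\|(R-R_0)_+\|^2\le\int_{R>R_0}\Big[-g\Pi+\tfrac12R_0R_y\overline{vh^2}-\eta R_y^2+\eta(R-R_0)\big(\tfrac1{\sqrt2}-R\big)\Big]dy. \tag{8}$$

When (4), (7) and (8) are combined, the two terms of indefinite sign that contain $v$ are

$$(1-g)\Pi=\min(R,R_0)\,b\,\overline{vh}\le\kappa\eta b^2+\kappa\nu(\overline{vh})^2,$$

$$\tfrac12R_0R_y\overline{vh^2}\le\tfrac{\kappa\nu}{11}(\overline{vh^2})^2+\tfrac{11}4\kappa\eta R_y^2.$$

By (3), viscous dissipation absorbs both velocity contributions. The term in $R_y^2$ is absorbed because $\frac{11}4\kappa\le1+\frac34\kappa$ and $\|R_y\|\le\|\nabla\psi_y\|$. Maximizing the last term of (8) over $R$, we obtain

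$$\dot{\mathcal L}+(1-2\kappa)\eta\|b\|^2+\kappa\nu\|\nabla\varphi_y\|^2+\tfrac{\kappa\eta}4\|\nabla\psi_y\|^2\le\tfrac{\eta L}4\big(\tfrac1{\sqrt2}-R_0\big)_+^2. \tag{9}$$

If $\eta\nu\ge1/2$, take $\kappa=1/2$. Then $\dot{\mathcal L}\le-cr^2\|u_y\|^2$. Also $(R-R_0)_+^2\le\overline{\tilde a^2}$, so $0\le\mathcal L\le Cr^{-2}\|z\|^2$. By (2), the sum of $\mathcal L$ and a small multiple of $\|z\|^2$ decays exponentially.

If $1/8<\eta\nu<1/2$, set $\varepsilon^2=1-\sqrt{2\eta\nu}$, as in [2], and choose $1-2\kappa=\varepsilon^2/(1-\varepsilon^2)$. The right side of (9) becomes $\eta L\varepsilon^4/2$. Averaging in time gives the second part of the following statement.

**Result 1.** *For every slab length and every finite-energy solution:*

*(i) If $\eta\nu\ge1/2$, then $\|z(t)\|\le Ce^{-ct}\|z(0)\|$, where $C,c>0$ depend only on $\eta,\nu,L$.*

*(ii) If $1/8<\eta\nu<1/2$, then*

$$\limsup_{t\to\infty}\frac1t\int_0^t\langle b^2\rangle\,dt'\le\frac{\varepsilon^2(1-\varepsilon^2)}2=\sqrt{\frac{\eta\nu}2}-\eta\nu. \tag{10}$$

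The value in (10) has a simple meaning. For a uniform transverse field $b$, equations (1) have the exact, non-periodic solution

$$\psi=by+f\cos x,\qquad \varphi=\frac{bf}\nu\sin x,\qquad f=\frac1{1+b^2/\eta\nu}.$$

Its total resistivity is $\eta-\overline{v\tilde\psi}/b=\eta-f^2/2\nu$. This vanishes precisely when $b^2$ equals the right side of (10).

## IV. Multiple-scale analysis with uniform estimates

From now on we fix the Prandtl number $\nu/\eta$ and a number $\sigma>0$, and set

$$\sqrt{2\eta\nu}=1-\sigma r^2,\qquad Y=ry,\qquad T=\eta r^4t. \tag{11}$$

This is the marginal regime of [2], with $\varepsilon^2=\sigma r^2$. Constants may depend on $\sigma$ and $\nu/\eta$, but never on $r$, which is taken small. We denote by $\|\cdot\|_Y$ the norm of $L^2(0,2\pi)$, and put

$$\|u\|_r^2=r\big(\|u\|^2+\|\nabla u\|^2\big).$$

### A. The equation for differences

Given $u=(a,\varphi)$, consider the following linear system for a zero-mean pair $U=(\alpha,\phi)$:

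$$\alpha_t=\eta\nabla^2\alpha-\phi_y\sin x+F, \tag{12}$$

$$\nabla^2\phi_t=\nu\nabla^4\phi-\sin x\,(\nabla^2+1)\alpha_y+G. \tag{13}$$

Here

$$F=-[\varphi,\alpha]-[\phi,a],\qquad G=\partial_x\partial_yG_1+(\partial_y^2-\partial_x^2)G_2,$$

$$G_1=2(a_x\alpha_x-a_y\alpha_y-\varphi_x\phi_x+\varphi_y\phi_y),\qquad G_2=a_x\alpha_y+a_y\alpha_x-\varphi_x\phi_y-\varphi_y\phi_x.$$

The identity $[f,\nabla^2f]=\partial_x\partial_y(f_x^2-f_y^2)+(\partial_y^2-\partial_x^2)(f_xf_y)$ shows that this is the linearization of (1) at $u$. In particular, if $u$ is a solution, $U=u_y$ solves (12)–(13).

Since (1) is quadratic, the difference $U=u_1-u_2$ of two solutions also solves (12)–(13) exactly, with coefficient $u=(u_1+u_2)/2$. The case $u_2=0$ covers a single solution.

Let $\zeta=(\alpha_x,\alpha_y,\phi_x,\phi_y)$ and

$$\beta=\bar\alpha_y,\qquad q=\bar\phi_y,\qquad \chi=\tilde\phi-\nu^{-1}\beta\sin x.$$

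We separate the marginal component of $\zeta$:

$$\zeta=\beta\mathbf e+\zeta',\qquad \mathbf e=(0,1,\nu^{-1}\cos x,0),\qquad \zeta'=(\alpha_x,\tilde\alpha_y,\chi_x,\phi_y).$$

The dissipation will be measured by

$$\mathcal D=\|\zeta_y\|^2+\|\alpha_{xx}\|^2+\|\chi_{xx}\|^2+\|q\|^2,$$

which controls $\|\zeta'\|^2+\|\zeta'_x\|^2$. The size of the coefficient will be measured by

$$Z^2=\sup_y\overline{|z|^2},\qquad a_c=\overline{a\cos x},\qquad N=\|z_y\|+\|a_c\|.$$

Suppose that $\|z\|^2+\|z_y\|^2\le Kr$. Then

$$Z^2\le L^{-1}\|z\|^2+2\|z\|\|z_y\|\le C_K\big(r^2+r^{1/2}\|z_y\|\big)\le C_Kr. \tag{14}$$

Sobolev's inequality in $x$ bounds $\|F\|$ and $\|G_i\|$ by $CZ(\|\beta\|+\mathcal D^{1/2})$. We write $\mathcal R$ for any quantity bounded by $CZ(\|\beta\|+\mathcal D^{1/2})\mathcal D^{1/2}$.

### B. The energy estimate

Define

$$\mathcal E_0=\tfrac12\big(\|\zeta\|^2-\|\tilde\alpha\|^2+\|\bar\alpha\|^2\big),\qquad \mathcal E_1=\tfrac12\big(\|\tilde\alpha\|^2+\|\bar\phi\|^2\big).$$

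Multiply (12) by $m=\bar\alpha-\tilde\alpha-\nabla^2\alpha$ and (13) by $-\phi$. The terms containing $\sin x$ add up to $2(\phi\sin x,\beta)$. Completing a square gives

$$\begin{aligned}\dot{\mathcal E}_0={}&-\nu\big(\|\chi_{xx}\|^2+2\|\phi_{xy}\|^2+\|\phi_{yy}\|^2\big)-\eta\big(\|\nabla^2\alpha\|^2-\|\nabla\tilde\alpha\|^2\big)\\&+\big(\tfrac1{2\nu}-\eta\big)\|\beta\|^2+(F,m)-(G,\phi).\end{aligned} \tag{15}$$

Integration by parts yields

$$(F,m)=(\varphi_x\tilde\alpha+\phi_x\tilde a,\beta)+\mathcal R,\qquad (G,\phi)=\nu^{-1}(G_2\sin x,\beta)+\mathcal R.$$

In these expressions, replacing $\zeta$ by $\beta\mathbf e$ costs another $\mathcal R$. Hence

$$(F,m)-(G,\phi)=\int\Big(\frac{2a_c}\nu+\frac{\overline{\varphi_y\sin2x}}{2\nu^2}\Big)\beta^2dy+\mathcal R.$$

The integral is at most $CN\|\beta\|^{3/2}\|\beta_y\|^{1/2}$.

The $x$-average of (13), integrated twice in $y$, is

$$\bar\phi_t=\nu\bar\phi_{yy}-\partial_y\overline{\alpha\sin x}+\bar G_2-\langle G_2\rangle.$$

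The two terms $\pm(\alpha\sin x,q)$ cancel in $\dot{\mathcal E}_1$, so

$$\dot{\mathcal E}_1=-\eta\|\nabla\tilde\alpha\|^2-\nu\|q\|^2-(\tilde\phi_y\sin x,\tilde\alpha)+(\bar G_2,\bar\phi)+\mathcal R.$$

Now

$$\bar G_2=\partial_y\overline{(\tilde a\alpha_x-\tilde\varphi\phi_x)}+2\,\overline{(a_x\tilde\alpha_y-\varphi_x\tilde\phi_y)},$$

and $\max|\bar\phi|\le L^{1/2}\|q\|$. Thus $|(\bar G_2,\bar\phi)|\le\mathcal R+CK^{1/2}\|\zeta_y\|\|q\|$, and

$$\dot{\mathcal E}_1\le-\tfrac\eta2\|\alpha_x\|^2-\tfrac\nu2\|q\|^2+C(1+K)\|\zeta_y\|^2+\mathcal R. \tag{16}$$

If $U=u_y$, then $\bar G_2=\partial_y\overline{(a_x\tilde a_y-\varphi_x\tilde\varphi_y)}$. In that case $(\bar G_2,\bar\phi)=\mathcal R$, and $K$ drops out of (16).

Take $\mathcal E=\mathcal E_0+\mu\mathcal E_1$ with $\mu>0$ small. Then $r\mathcal E$ is equivalent to $\|U\|_r^2$, uniformly in $r$. From (6) and (14)–(16), for $r<r_0(K)$,

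$$\dot{\mathcal E}+c\mathcal D\le C(r^2+Z^2)\|\beta\|^2+CN\|\beta\|^{3/2}\mathcal D^{1/4}. \tag{17}$$

When $U=u_y$, the constants $\mu,c,C$ do not depend on $K$.

We call $u$ *$K$-regular* on a time interval if

$$\|z\|^2+\|z_y\|^2\le Kr,\qquad \int_IN^4dt\le Kr^2, \tag{18}$$

the first at all times and the second on each subinterval $I$ of length at most one in the slow time $T$. This property is preserved by half-sums, and it implies $\|u\|_r\le C_K$.

Insert $\|\beta\|^2\le\|\bar\alpha\|\mathcal D^{1/2}$ in (17). Young's inequality gives

$$\dot{\mathcal E}+c\mathcal D\le C_K(r^4+Z^4+N^{8/3})\mathcal E\le C_K(r^4+r^{-2}N^4)\mathcal E.$$

For a $K$-regular coefficient, Gronwall's lemma on an interval $I$ starting at $T_0$ now yields

$$\sup_I\|U\|_r^2+r\int_I\mathcal D\,dt\le C_K\|U(T_0)\|_r^2. \tag{19}$$

### C. The large scale limit

Consider a sequence $r\to0$ and a fixed interval of slow time. Let $u_1,u_2$ be $K$-regular solutions of (1). Let $U$ solve (12)–(13) with coefficient $(u_1+u_2)/2$, with $\|U\|_r$ initially bounded. We pass to subsequences as needed.

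Put $\xi=\bar\alpha_Y=\beta/r$. By (19):

- $\bar\alpha$ is bounded in $L^\infty_TL^2_Y\cap L^2_TH^2_Y$, and hence $\xi$ is bounded in $L^4_TL^2_Y$;
- $\zeta'/r^2$, $\tilde\alpha/r^2$ and $\chi/r^2$ are bounded in $L^2(dx\,dY\,dT)$.

The same bounds hold for $u_1$ and $u_2$. Below, $O(r^k)$ refers to the norm of $L^1_TH^{-p}_Y$ for a fixed large $p$.

The $x$-average of (12) is

$$\bar\alpha_t=\partial_y\big(\eta\beta-\phi_s-\overline{\varphi_x\tilde\alpha+\phi_x\tilde a}\big),\qquad \phi_s=\overline{\phi\sin x}=\frac\beta{2\nu}+\overline{\chi\sin x}.$$

The projection of (13) on $\sin x$ is

$$\begin{aligned}(\partial_y^2-1)\partial_t\phi_s={}&\nu(\partial_y^2-1)^2\phi_s-\tfrac12(1+\partial_y^2)\beta+\tfrac12(\partial_y^2-3)\partial_y\overline{\alpha\cos2x}\\&-\partial_y\overline{G_1\cos x}+(1+\partial_y^2)\overline{G_2\sin x}.\end{aligned}$$

Both $G_2$ and $\overline{G_1\cos x}$ vanish when $z$ and $\zeta$ are replaced by their marginal components. They are therefore $O(r^3)$. Eliminating $\overline{\chi\sin x}$ between the last two equations, we find

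$$\partial_t\big[\bar\alpha-\nu^{-1}(1-\partial_y^2)\partial_y\phi_s\big]=\partial_yJ, \tag{20}$$

$$J=\Big(\eta-\frac1{2\nu}\Big)\beta-\frac3{2\nu}\big(\beta_{yy}+\partial_y\overline{\alpha\cos2x}\big)+\frac{\overline{G_2\sin x}}\nu-\overline{\varphi_x\tilde\alpha+\phi_x\tilde a}+O(r^4).$$

The bounds above show that $J/r^3$ is bounded in $L^{4/3}_TH^{-p}_Y$, up to a term $O(r)$. The correction to $\bar\alpha$ in (20) tends to zero in $L^\infty_TH^{-3}_Y$. By the Arzelà–Ascoli theorem and interpolation,

$$\bar\alpha\to\Xi\quad\text{in }C_TH^{-1}_Y\cap L^2_TH^1_Y.$$

Thus $\xi$ converges strongly in $L^2$, and we keep the letter $\xi$ for its limit. Likewise $\partial_Y\bar a_i\to w_i$ strongly. Put $w=(w_1+w_2)/2$.

Let $\hat\alpha,\hat a,\hat q$ be the weak limits of $\tilde\alpha/r^2,\tilde a/r^2,q/r^2$. The definition of $\chi$ gives $\phi_y/r^2\rightharpoonup\hat q+\nu^{-1}\xi_Y\sin x$. The fluctuating part of (12), divided by $r^2$, therefore tends to

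$$\eta\hat\alpha_{xx}=\hat q\sin x-\frac{\xi_Y}{2\nu}\cos2x+\frac{2w\xi}\nu\cos x,$$

where now $\eta\nu=1/2$. Consequently

$$\overline{\hat\alpha\cos2x}=\frac{\xi_Y}8,\qquad \overline{\hat\alpha\cos x}=-2w\xi,\qquad \overline{\hat a\cos x}=-\frac{w_1^2+w_2^2}2. \tag{21}$$

The third relation follows by applying the second to the pairs $(u_i,0)$.

Each product that survives in $J/r^3$ has one strongly and one weakly convergent factor. The limits of $\phi_y/r^2$ and $\varphi_y/r^2$ are orthogonal to $\sin2x$, so they do not contribute. The two bilinear terms in $J/r^3$ then have the same limit,

$$-\nu^{-1}\big(\xi\,\overline{\hat a\cos x}+w\,\overline{\hat\alpha\cos x}\big).$$

Using (21) and $\eta-1/2\nu=-2\sigma\eta r^2+O(r^4)$, we obtain

$$\Xi_T=\partial_Y\Big[-\tfrac{27}8\Xi_{YYY}-2\sigma\Xi_Y+4(w_1^2+w_1w_2+w_2^2)\Xi_Y\Big]. \tag{22}$$

We shall also need to know that no part of $U$ is lost in this limit. We have

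$$\|U\|_r^2\le C\big(\|\bar\alpha\|_Y^2+r^2\|\bar\alpha_Y\|_Y^2+r^{-1}\mathcal D\big).$$

By (19), the last two terms have $T$-integrals of order $r^2$. If $\Xi=0$, it follows that $\|U\|_r\to0$ in $L^2_T$. Applying (19) from a suitable earlier time gives

$$\Xi\equiv0\quad\Longrightarrow\quad\|U(T)\|_r\to0\ \text{ at each interior time }T. \tag{23}$$

## V. Marginal instability for arbitrary data

For $U=u_1$ and $u_2=0$, equation (22) becomes

$$\Psi_T=-\tfrac{27}8\Psi_{YYYY}-2\sigma\Psi_{YY}+12\Psi_Y^2\Psi_{YY}. \tag{24}$$

Up to the rescaling (11), this is the equation found in [2]. It is the $L^2$ gradient flow of

$$V[\Psi]=\int_0^{2\pi}\Big(\tfrac{27}{16}\Psi_{YY}^2-\sigma\Psi_Y^2+\Psi_Y^4\Big)dY.$$

Let $S_T$ be its semigroup on zero-mean functions. A difference of two solutions obeys (22). Multiplication by that difference proves uniqueness in the class obtained above, and shows that $S_T$ is Lipschitz in $L^2$, uniformly for $T\le1$. By parabolic smoothing, $S_1$ is continuous from $L^2$ to $H^2$.

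For $w=\Psi_Y$ we also have

$$\tfrac12\tfrac d{dT}\|w\|_Y^2=-\tfrac{27}8\|w_{YY}\|_Y^2+2\sigma\|w_Y\|_Y^2-12\|ww_Y\|_Y^2\le C\|w\|_Y^2-c\|w\|_Y^4. \tag{25}$$

Here we used $\max w^2\le C\|ww_Y\|_Y$, which holds because $w$ vanishes somewhere.

We now show that every MHD solution eventually becomes regular and stays so. The idea of using the dissipativity of an amplitude equation to restart its approximation comes from [13]. Here (9) removes the need for small initial data.

Fix a large constant $K_0$, and call a time *good* if

$$\|b\|^2<K_0r,\qquad \|z\|^2+\|z_y\|^2<K_1r,\qquad K_1=(1+\eta/\nu)K_0.$$

*Every solution has a good time.* By (9), the long-time average of $\|z_y\|^2$ is at most $CL\varepsilon^4\le Cr^3$. By (2) and $\|u_y\|\le\|z_y\|/r$, that of $\|z\|^2$ is at most $Cr$. These constants do not depend on the solution, so it suffices to take $K_0$ large.

*A good time is followed by an interval of regularity.* Put the good time at $T=0$ and apply (17) to $U=u_y$. The quantity

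$$\mathcal H(t)=\mathcal E(t)+c\int_0^t\mathcal D\,dt'$$

is initially at most $C_0K_1r$, for a fixed $C_0$. Consider a slow time interval $[0,\tau]$, with $\tau\le1$, on which $\mathcal H\le2C_0K_1r$. In this paragraph, further constants may depend on $K_0$.

Equation (2) gives $\|z\|^2+\|z_y\|^2\le Cr$, so (17) remains valid for small $r$. Since $\|z_y\|^4\le\|z\|^2\|z_{yy}\|^2\le Cr\mathcal D$, we have $\int\|z_y\|^4dt\le Cr^2$. Next,

$$\partial_ta_c=\eta(\partial_y^2-1)a_c-\tfrac12\overline{\varphi_y\sin2x}-\overline{[\varphi,a]\cos x}.$$

By (14), this implies

$$\tfrac d{dt}\|a_c\|+\eta\|a_c\|\le C(\|z_y\|+Z\|z\|)\le C(\|z_y\|+r^{3/2}).$$

Since $\|a_c(0)\|^2\le Cr$, it follows that $\int N^4dt\le Cr^2$. In the present case $\|\beta\|=\|b_y\|\le N$. Hölder's inequality then gives

$$\mathcal H-\mathcal H(0)\le C\int\big(r^2N^2+r^{1/2}N^3+N^{5/2}\mathcal D^{1/4}\big)dt\le C\tau^{1/8}r.$$

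For a small $\tau$ independent of $r$, this improves the assumed bound on $\mathcal H$. By continuity, the solution is regular on $[0,\tau]$.

*Another good time occurs in $[\tau/2,\tau]$.* Suppose this fails along a sequence $r\to0$. Section IV C gives a limit solving (24), with $\|w(0)\|_Y^2\le K_0$. If $K_0$ is large, (25) implies $\|w(T)\|_Y^2<K_0$ for $T>0$. Along a subsequence, for almost every $T$,

$$r^{-1}\|b\|^2\to\|w\|_Y^2,\qquad r^{-1}\big(\|z\|^2+\|z_y\|^2\big)\to(1+\eta/\nu)\|w\|_Y^2,$$

because $\overline{|\mathbf e|^2}\to1+\eta/\nu$. Such times are good for small $r$, a contradiction.

By iteration, every solution is $K$-regular from any good time onward, with one fixed $K$. Its mean flux is then bounded in $L^\infty_TH^1_Y$, so the convergence in Section IV C holds in $C_TL^2_Y$. Since that convergence applies to every sequence of regular solutions, we reach the following conclusion.

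**Result 2.** *Fix $\sigma$ and $\nu/\eta$. There are constants $K,r_0$ and a function $e(r)$, tending to zero as $r\to0$, with the following property. For $r<r_0$, every finite-energy solution of (1) is $K$-regular after some time $T_*$, and*

$$\sup_{T\ge T_*}\ \sup_{0\le s\le1}\|\Psi(T+s)-S_s\Psi(T)\|_Y\le e(r). \tag{26}$$

*Any good time can be taken as $T_*$.*

## VI. Final states

We assume from now on that $16\sigma\ne27n^2$ for all integers $n$, which excludes the bifurcation points of (24).

### A. Equilibria of the large scale equation

These equilibria are classical [14]. We include a derivation of the facts needed in the periodic case.

Put $\Psi_Y=\sqrt{\sigma/2}\,W(s)$ with $s=\sqrt{16\sigma/27}\,Y$. An equilibrium satisfies $W''+W-W^3=\lambda$, with $W$ periodic and of zero mean.

If $W\ne0$, then $W'^2$ is a quartic in $W$ with four real roots of sum zero, and $W$ oscillates between the middle two. If their midpoint is $W_0$ and $W=W_0+\rho$, then

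$$2W'^2=(A^2-\rho^2)\big(B^2-(2W_0+\rho)^2\big)$$

for suitable $A,B$. For $W_0>0$ the motion is slower at $\rho>0$ than at $-\rho$, so the mean of $W$ is positive. The case $W_0<0$ is symmetric. Hence $W_0=0$ and $\lambda=0$.

The period at amplitude $A\in(0,1)$ is

$$4\int_0^{\pi/2}\big[1-\tfrac12A^2(1+\sin^2\gamma)\big]^{-1/2}d\gamma.$$

It increases from $2\pi$ to infinity, with positive derivative. Besides $\Gamma_0=\{0\}$, there is therefore one circle $\Gamma_n$ of equilibria for each $n\ge1$ with $27n^2<16\sigma$. It consists of the translates of an even function $\Psi_n$ of minimal period $2\pi/n$. We place a maximum at $Y=0$, so that the $n$-th Fourier coefficient of $\Psi_n$ is positive.

The linearization of (24) at $\Psi_n$ is self-adjoint with discrete spectrum. Its kernel corresponds to the zero-mean periodic solutions of $Hf=\text{const}$, where $H=-\partial_s^2-1+3W^2$. Since the period has nonzero derivative, the periodic solutions of $Hf=0$ are the multiples of $W'$. Direct calculation gives

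$$H(1-W^2)=-(1-A^2)^2,$$

and $1-W^2$ has positive mean. Thus the kernel is spanned by $\Psi_n'$. At $\Gamma_0$ the kernel is trivial.

For $n\ge2$, let $f=W'$ between two successive maxima of $W$, and $f=0$ elsewhere. This function has zero mean and annuls the quadratic form of $H$, but it is not in the kernel. The form is therefore not nonnegative, and $\Gamma_n$ has an unstable eigenvalue. If $16\sigma>27$, so does $\Gamma_0$. In that case $\Gamma_1$ is exactly the set of minimizers of $V$.

### B. Approach to the equilibria

We first show that, for any $\delta>0$ and small enough $r$, each MHD solution eventually keeps $\Psi$ within $L^2$ distance $\delta$ of a single $\Gamma_n$. The argument is the usual one for approximate orbits of a gradient system [15].

The mean flux of a regular solution lies in a fixed ball $\mathcal B$ of $H^1_Y$, which is compact in $L^2$. The function $\mathcal V=V\circ S_1$ is continuous. Moreover $\mathcal V(S_1\Psi)<\mathcal V(\Psi)$ unless $S_1\Psi$ is an equilibrium.

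Let $\ell$ be different from the finitely many critical values of $V$. By compactness, $\mathcal V\circ S_1$ has a maximum smaller than $\ell$ on $\mathcal B\cap\{\mathcal V\le\ell\}$. Hence (26) gives, for small $r$,

$$\mathcal V(\Psi(T))\le\ell\quad\Longrightarrow\quad\mathcal V(\Psi(T+1))<\ell. \tag{27}$$

Similarly, if $S_1\Psi(T)$ is at distance at least $\delta'$ from the equilibria, then $\mathcal V$ drops by a fixed amount between $T$ and $T+1$. Choose finitely many levels $\ell$, spaced so that every such drop crosses one of them. By (27), only finitely many drops occur at integer times.

Estimate (26) controls the intermediate times, once $\delta'$ is small compared with $\delta$. Continuity in time then selects a single $\Gamma_n$.

### C. Convergence of the full solution

Closeness to $\Gamma_n$ would still allow small oscillations or a slow drift of the islands. To exclude both, we compare two solutions by a three-interval estimate, of the type used by Simon [16].

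Say that a solution is *near $\Gamma_n$* if it is $K$-regular and $\Psi$ stays at distance at most $\delta$ from $\Gamma_n$. For $n\ge1$, choose a continuous phase $\theta(T)$ such that the $n$-th Fourier coefficient of $\Psi(\cdot+\theta)$ is positive. For $n=0$, put $\theta=0$. Let $u^\circ$ be $u$ shifted by $\theta$ in $Y$.

For two solutions near $\Gamma_n$, define

$$d=\|u_1^\circ-u_2^\circ\|_r,\qquad \vartheta=\theta_1-\theta_2.$$

By (18), $\|\partial_Yu_i\|_r\le C$. Hence

$$\big|\,\|u_1-u_2\|_r-d\,\big|\le C|\vartheta|. \tag{28}$$

Translate each solution so that its phase vanishes at time $T$. By (26), both phases remain small for one unit of slow time. Their difference is then controlled by the difference of the Fourier coefficients. From (19) and (28),

$$d(T+s)+|\vartheta(T+s)-\vartheta(T)|\le Cd(T),\qquad 0\le s\le1. \tag{29}$$

We claim that there is $M$ such that, for small $\delta$ and $r$, any two solutions near $\Gamma_n$ on $[T-M,T+M]$ satisfy

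$$d(T)\le\tfrac12\max_{[T-M,T+M]}d. \tag{30}$$

Otherwise there are counterexamples with $M\to\infty$ and $\delta,r\to0$. Take $T=0$ and $\theta_i(0)=0$, and put $U=(u_1-u_2)/d(0)$. By (28) and (29),

$$\|U(0)\|_r=1,\qquad \|U(T)\|_r\le C(1+|T|)\quad\text{for }|T|\le M-1.$$

Both mean fluxes converge to $\Psi_n$, with $\Psi_0=0$. Section IV C and a diagonal argument give a solution $\Xi$ of the linearization of (24), defined for all $T\in\mathbb R$ and growing at most linearly. By self-adjointness, $\Xi$ is constant in time and lies in the kernel.

For $n=0$ this means $\Xi=0$. For $n\ge1$, the $n$-th Fourier coefficient of $\Xi(0)$ is real, whereas that of $\Psi_n'$ is imaginary and nonzero. Again $\Xi=0$. This contradicts (23) and proves (30).

Suppose now that both solutions are near $\Gamma_n$ for all $T\ge T_0$. By (30), the finite quantity $\sup_{s\ge T}d(s)$ is at least halved when $T$ increases by $M$. Together with (29), this gives

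$$d(T)\le Ce^{-c(T-T_0)}d(T_0), \tag{31}$$

and shows that $\vartheta$ converges exponentially.

For $n\ge1$ we may choose the phases so that $|\vartheta(T_0)|\le\pi/n$. Then $|\vartheta(T_0)|\le C\|(u_1-u_2)(T_0)\|_r$. Thus, for every $n$,

$$\|(u_1-u_2)(T)\|_r\le C_1\|(u_1-u_2)(T_0)\|_r,\qquad T\ge T_0, \tag{32}$$

where $C_1$ is independent of $r$ and $\delta$ once they are small.

Equations (1) are invariant under $y\to-y$, $\varphi\to-\varphi$, and this reflection reverses the phase. Comparing a solution with its reflection gives $\vartheta=2\theta$, so $\theta$ converges exponentially. Comparing it with its time translates by $s\in[0,1]$ shows, by (31), that $u^\circ$ converges exponentially.

Hence every solution converges to a steady state. By (31), two steady states near the same $\Gamma_n$ are translates of each other. In particular, the only one near $\Gamma_0$ is the basic state.

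### D. Selection of the single island

Let $16\sigma>27$, and choose $\ell$ slightly above $\min V$. By (27), any solution with $\mathcal V<\ell$ at a good time is near $\Gamma_1$ from one unit of slow time later. The datum $a=\Psi_1(ry)$, $\varphi=0$ has this property if $K_0$ is large. A steady state near $\Gamma_1$ therefore exists.

Being at a good time with $\mathcal V<\ell$ is an open condition in $H^2$. The basin of this circle of steady states is therefore open, and (32) gives Lyapunov stability.

Applying the existence statement with parameters $(nr,\sigma/n^2)$ leaves $\eta$ and $\nu$ unchanged. Repeating the resulting state $n$ times gives a steady state near $\Gamma_n$, for each admissible $n$.

It remains to prove that the basin of the single island is dense. For $n\ne1$ and an integer $j\ge1$, let $\mathcal X_{n,j}$ be the set of initial data whose solution is near $\Gamma_n$ for all $T\ge j$. These sets are closed, and they cover the complement of the basin. By Baire's theorem it suffices to show that they have empty interior.

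Take an eigenfunction $\Xi_0$ at $\Psi_n$ with growth rate $\Lambda>0$, and choose $T_1$ with $e^{\Lambda T_1}>2C_1$. For small $\delta$ and $r$, the linearized MHD propagator over a time $T_1$, along any solution near $\Gamma_n$, has norm greater than $C_1$. Indeed, along a sequence of counterexamples with zero initial phase, the datum $U=(\Xi_0(ry),0)$ would have the limit $e^{\Lambda T}\Xi_0$ by Section IV C. Weak lower semicontinuity of the norm would then give a contradiction.

Suppose that $\mathcal X_{n,j}$ has an interior point, which we may take smooth. Differentiate (32) with respect to the initial datum at that point. The propagator from $j$ to $j+T_1$ is then bounded by $C_1$ on the range of the linearized map from $0$ to $j$.

That range is dense, because the adjoint map is injective. This follows from backward uniqueness [17]: if $\mathsf A$ is positive and self-adjoint and $\|f_t+\mathsf Af\|\le C\|\mathsf A^{1/2}f\|$, then a solution vanishing at the final time vanishes identically. The adjoint equation along a smooth solution has this form after time reversal.

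The propagator is thus bounded by $C_1$ on the whole space, which is a contradiction. We have proved the main result.

**Result 3.** *Fix $\nu/\eta$ and $\sigma>0$, with $16\sigma/27$ not the square of an integer. Let $\sqrt{2\eta\nu}=1-\sigma r^2$. For all sufficiently small $r$:*

*(i) The steady states of (1) are exactly the basic state and, for each $n\ge1$ with $27n^2<16\sigma$, the $y$-translates of one chain of $n$ islands. This chain has period $L/n$, and its flux is $\psi=\cos x+\Psi_n(ry)+o(1)$ in mean square as $r\to0$.*

*(ii) Every finite-energy solution converges exponentially, in the energy norm, to one steady state.*

*(iii) If $16\sigma>27$, the single-island states are Lyapunov stable and together attract an open and dense set of finite-energy data. All other steady states are unstable.*

These states also test Result 1. They exist for $\eta\nu$ arbitrarily close to $1/2$, so the threshold in Result 1(i) cannot be lowered.

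For the single island, $\langle b^2\rangle/\varepsilon^2$ tends, as $r\to0$, to half the mean of $W^2$. As $\sigma\to\infty$, the orbit $W$ approaches the separatrix and spends all but a bounded part of its period in any given neighborhood of $\pm1$. The ratio therefore tends to $1/2$, and the coefficient of $\varepsilon^2$ in (10) is optimal.

## VII. Conclusions

We have shown that the scenario proposed in [2] describes the global dynamics of the slab. The negative eddy-resistivity threshold $\eta\nu=1/2$ is also the threshold for stability against arbitrary perturbations in slabs of arbitrary length. Up to four times the critical value of $1/\eta\nu$, the time-averaged mean square transverse field is bounded by the value at which the total resistivity of a uniform state vanishes. In the marginal regime there are no persistent oscillations, travelling islands or chaotic states, and generic solutions end in a single island.

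Results 2 and 3 hold at fixed $\sigma$ and Prandtl number. Their proofs use compactness and give no explicit value of $r_0$ or rate for $e(r)$. Optimality of (10) is proved only as $\varepsilon\to0$. All the results concern a slab containing one period of the basic field. Wider slabs admit oblique large scale modes, and their global dynamics is not determined here.
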